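\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Walk-powers and homomorphism bounds of planar graphs:\\ the whole range of odd-girths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naserasr, Sen and Sun built planar graphs of odd-girth $g$ whose $(g-2)$-th walk-power contains a clique of order $2^{g-1}$. We find the optimal exponent for every walk-power. If $p<g$ are odd and $D=\lfloor 2g/(g-p)\rfloor$, then the largest clique in the $p$-th walk-power of a planar graph of odd-girth at least $g$ has order between $2^{D-1}$ and $2^{D+O(\sqrt D\log^2D)}$. We also show that, for each fixed $\eps>0$, planar graphs of odd-girth at least $(1+\eps)h$ have a homomorphism bound of odd-girth at least $h$ with only $O(h)$ vertices.

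The same exponent is obtained for planar signed bipartite graphs.
\end{abstract}

\section{Introduction}

\subsection{Walk-powers, notation}

The \emph{$p$-th walk-power} $G^{(p)}$ of a graph $G$ has vertex set $V(G)$, and its edges join the ends of the walks of length $p$ in $G$. For odd positive integers $p<g$, let $\omega(g,p)$ be the largest clique number of $G^{(p)}$ over planar graphs $G$ of odd-girth at least $g$. We write
\[
t=\frac{g-p}{2},\qquad D=\Big\lfloor\frac gt\Big\rfloor\geq2 .
\]

In a \emph{signed graph} $[G,\Sigma]$ the edges of $\Sigma$ are negative and the others are positive. Its \emph{unbalanced-girth} is the least length of a cycle with an odd number of negative edges. An ordinary graph is viewed as having only negative edges, so that this is its odd-girth. The \emph{double cover} $\widetilde G$ has two vertices $v^+,v^-$ for each vertex $v$. A positive edge $vw$ gives the edges $v^+w^+,v^-w^-$, and a negative one gives $v^+w^-,v^-w^+$. We denote the projection to $G$ by $\pi$ and the involution exchanging $v^+$ and $v^-$ by $a\mapsto\bar a$.

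\subsection{Homomorphisms and bounds}

A graph $B$ \emph{bounds} a class if each graph of the class has a homomorphism to $B$. For odd $g\geq h\geq3$, let $f(g,h)$ be the least order of a graph of odd-girth at least $h$ which bounds the planar graphs of odd-girth at least $g$. Such bounds exist by a theorem of Ne\v set\v ril and Ossona de Mendez \cite{NO08}. A homomorphism from $G$ to a graph of odd-girth at least $h$ is injective on each clique of $G^{(h-2)}$. Hence
\begin{equation}\label{fomega}
f(g,h)\geq\omega(g,h-2).
\end{equation}

\subsection{Projective cubes}

The \emph{projective cube} $PC_{g-1}$ arises from the hypercube on the subsets of $\{1,\dots,g\}$ when each set is identified with its complement. It has $2^{g-1}$ vertices and, for odd $g\geq 3$, odd-girth $g$. Our starting point is the main theorem of Naserasr, Sen and Sun.

\begin{theorem}[\cite{NSS}]\label{NSS}
For every odd $g\geq3$ we have $\omega(g,g-2)\geq2^{g-1}$.
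\end{theorem}

In a recent preprint, Jiang, Ma and Shi \cite{JMS} prove Seymour's conjecture that planar $r$-graphs are $r$-edge-colorable. By an equivalence due to Naserasr \cite{N07}, this gives the following.

\begin{theorem}[\cite{JMS,N07}]\label{JMS}
For every odd $g\geq3$, the graph $PC_{g-1}$ bounds the planar graphs of odd-girth at least $g$.
\end{theorem}

Thus $\omega(g,g-2)=f(g,g)=2^{g-1}$.

\subsection{The question of two girths}

The paper \cite{NSS} closes by asking for optimal bounds when the target may have smaller girth than the graphs mapped to it; see also \cite{N13}. At the far end of this range, Naserasr \cite{N26}, building on work of Jafari, shows that planar graphs of odd-girth at least $2h+1$ map to $C_h$. So $f(g,h)=h$ for $g>2h$. In between, Theorem~\ref{JMS} gives $f(g,h)\leq2^{h-1}$ and $\omega(g,p)\leq2^{p+1}$, and these estimates make no use of the extra odd-girth.

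\subsection{In this paper}

We extend Theorem~\ref{NSS} to all $p$ and prove that the extension has the optimal exponent:
\[
\log_2\omega(g,p)=D+O(\sqrt D\log^2D),
\]
uniformly in $g$ and $p$. For instance $\omega(2k+1,2k-1)=2^{2k}$, while $\omega(2k+3,2k-1)=2^{k+o(k)}$. If $p/g$ stays away from $1$, then $\omega(g,p)$ is bounded.

The lower bound adapts the construction of \cite{NSS}. Most of the work lies in the upper bound, which uses neither Theorem~\ref{JMS} nor the Four-Color Theorem. It is based on families of shortest paths with two common ends. Such families resemble the cages with which Soko{\l}owski \cite{S21} bounded semi-ladders in $d$-th powers of planar graphs by $d^{O(d)}$; see also \cite{K26}. We obtain the exact base $2$ from a potential, introduced in Lemma~\ref{clean}.

We then show that $f(g,h)\leq2^{O(D^2)}h$, where $D$ corresponds to $p=h-2$. Together with a lower bound, this shows that $f(g,h)$ is linear in $h$ precisely when $g/h$ stays away from $1$. Signed bipartite graphs are treated last.

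\section{Optimal exponent for planar graphs of given odd-girth}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all odd $p<g$,
\[
2^{D-1}\leq\omega(g,p)\leq2^{D+C\sqrt D\log^2D}.
\]
\end{theorem}

\subsection{The construction}\label{construction}

For $0\leq\ell\leq g$ we define a graph $R_\ell$ with terminals $u$ and $w$. If $\ell<t$, it is a $u$--$w$ path of length $\ell$. Otherwise take two copies $R',R''$ of $R_{\ell-t}$, with terminals $u',w'$ and $u'',w''$, and put $u=u''$ and $w=w'$. Add paths of length $t$ from $u$ to $u'$ and from $w''$ to $w$, and a \emph{cross path} of length $g-\ell$ from $u'$ to $w''$.

Let $G_\ell$ be $R_\ell$ with one more cross path, of length $g-\ell$, from $u$ to $w$. Adding a path of length $0$ means identifying its ends. For $\ell\geq t$ the six pieces of $G_\ell$ are arranged as the edges of $K_4$, so $G_\ell$ is planar by induction.

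\begin{proof}[\textbf{Proof of the lower bound in Theorem~\ref{main}}]
Let $A\subseteq B\subseteq\{1,\dots,g\}$ with $|B\setminus A|=\ell$. We claim that $G_\ell$ maps to $PC_{g-1}$ with $u\mapsto A$ and $w\mapsto B$. Two sets at distance $\ell$ in the hypercube are joined in $PC_{g-1}$ by walks of lengths $\ell$ and $g-\ell$. This handles the last cross path and the case $\ell<t$.

If $\ell\geq t$, choose $S\subseteq B\setminus A$ of size $t$. Map $R'$ using the pair $(A\cup S,B)$, and $R''$ using $(A,B\setminus S)$. The paths of length $t$ change the elements of $S$ one at a time. The cross path can be mapped because $A\cup S$ and $B\setminus S$ are at distance $\ell$. This proves the claim, so $G_\ell$ has odd-girth at least $g$.

We next place \emph{marks} on vertices, each mark having a \emph{level}. For $\ell<t$ there is one mark, at $u$, of level $0$. For $\ell\geq t$ we keep the marks of $R'$ and $R''$, and raise the levels in $R'$ by $t$. There are then $\binom{\lfloor\ell/t\rfloor}{i}$ marks of level $it$. A mark of level $c$ has walks of length $c$ to $u$ and of length $\ell-c$ to $w$ which use no cross path.

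Two marks of equal level lie in different halves of some copy of some $R_{\ell'}$, and have a common level $c$ in that copy. Its cross path gives a walk between them of length
\[
(c-t)+(g-\ell')+(\ell'-t-c)=p .
\]
Two marks of levels $c<c'$ are joined through the last cross path by a walk of length $g-(c'-c)$.

Take $\ell=g$ and keep the $2^{D-1}$ marks whose level is a multiple of $2t$. Any two of them are joined by an odd walk of length at most $p$, and hence by one of length $p$. As $p<g$, they lie on distinct vertices.
\end{proof}

\subsection{Poles and frames}

A walk of odd length from $x$ to $y$ in an ordinary graph lifts to a walk from $x^+$ to $y^-$. So the upper bound in Theorem~\ref{main} follows from the next statement.

\begin{proposition}\label{upper}
Let $[G,\Sigma]$ be a planar signed graph of unbalanced-girth at least $g$. Let $X\subseteq V(\widetilde G)$ be such that $x$ and $\bar y$ are at distance at most $g-2t$ for all distinct $x,y\in X$. Then $|X|\leq2^{D+O(\sqrt D\log^2D)}$.
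\end{proposition}

Fix a plane drawing of $G$. We regard edges as segments of length $1/t$, and $d$ denotes the distance between points of $\widetilde G$. Put $n=g/t$ and $\eps=1/n$. Replacing $t$ by a smaller positive real preserves the hypothesis, so we may assume that $n$ exceeds any given constant. All implied constants are absolute. We have
\[
d(a,\bar a)\geq n\ \text{ for all points }a,\qquad d(x,\bar y)\leq n-2\ \text{ for distinct }x,y\in X .
\]
We may assume $|X|\geq3$, and then $X$ has diameter at most $2n$.

Choose shortest paths $P_{xy}$ from $x$ to $\bar y$ so that $P_{yx}$ is the reverse of $\overline{P_{xy}}$. Since $d(y,o)+d(o,\bar y)\geq n$ for every point $o$,
\begin{equation}\label{gap}
d(y,o)\geq d(x,o)+2\qquad\text{for all }o\in P_{xy}.
\end{equation}
In particular $d(x,y)\geq2$.

Let $\emptyset\neq Y\subseteq X$. A point $u$ is a \emph{pole} of $Y$, of \emph{radius} $r=\max_{z\in Y}d(z,u)$, if $r\leq2n$ and $d(z,u)\geq r-\eps$ for all $z\in Y$. If $r<1$, then $|Y|=1$. A subset $Y'\subseteq Y$ is \emph{large} if $|Y'|\geq n^{-O(1)}|Y|$. By the pigeonhole principle, a point within $2n$ of every element of $Y$ is a pole of a large subset.

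A \emph{fan} at a pole $u$ consists of the paths $T_z$ from $u$ to $z\in Y$ in one shortest-path tree. The \emph{depth} of a point $q$ is $\delta(q)=d(u,q)$. For $x,z\in Y$ and $q\in T_z$,
\begin{equation}\label{voronoi}
d(z,q)+\delta(q)\leq r,\qquad d(x,q)+\delta(q)\geq r-\eps .
\end{equation}
A pole $u'$ of $Y'\subseteq Y$ \emph{advances $u$ by $a$} if every $z\in Y'$ satisfies
\begin{equation}\label{advance}
d(z,u')\leq d(z,u)-a+2\eps,\qquad d(z,u')+d(u',u)\leq d(z,u)+4\eps .
\end{equation}
This holds whenever each $T_z$, $z\in Y'$, has a point of depth at least $a$ within $2\eps$ of $u'$.

Our plan is to find two poles whose radii sum to about $n$, and then to advance them, losing a factor of about $2$ in $|Y|$ per unit of advance.

A \emph{frame} on a set $Y$ with $|Y|\geq2$ consists of poles $u_1,u_2$ of radii $r_1,r_2$, fans $(T^1_z)$ and $(T^2_z)$, and numbers $L_1,L_2\in[1/4,n/4]$. It must be of one of two kinds. We write $L=L_2$.
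\begin{itemize}
\item[I.] There is a subgraph $H$ of $G$ which contains $\pi(P_{xy})$ for all $x,y\in Y$ and avoids the projection of the closed ball of radius $L_1$ about $u_1$. The pole $u_2$, its radius and its fan are taken in $\widetilde H=\pi^{-1}(H)$, with the metric of $\widetilde H$. Moreover $4L\leq r_2\leq n-4L$. Only the second fan is called \emph{active}.
\item[II.] Both fans are taken in $\widetilde G$, both are called \emph{active}, $L_1=L$, and
\[
r_1,r_2\geq4L,\qquad r_1+r_2\leq n-4L,\qquad r_1+r_2\leq d(u_1,u_2)+3L .
\]
\end{itemize}
When we discuss the active fan of a frame of kind I, distances are those of $\widetilde H$. The $P_{xy}$ remain shortest paths there, and $d(a,\bar a)\geq n$ and \eqref{gap} remain valid.

A point of $T^j_z$ is \emph{shallow} if its depth is at most $L_j$, and \emph{deep} otherwise. The end $z$ is deep in both fans. The map $\pi$ is injective on the shallow points of each fan, since $2L_j<n$. The shallow points of the two fans have disjoint projections; for kind II this follows from $d(u_1,u_2)\geq5L$ and $d(u_1,\bar u_2)\geq n-r_1-r_2\geq4L$.

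\begin{lemma}\label{sheet}
Let fan $j$ be active, let $x,y\in Y$, and let $o\in P_{xy}$ be within $L$ of $u_j$. Then no point of $P_{xy}$ is within $L$ of $\bar u_j$. If the other fan $i$ is also active, then no point of $P_{xy}$ between $x$ and $o$ is within $L$ of $u_i$ or $\bar u_i$.
\end{lemma}

\begin{proof}
Both $d(x,u_j)\geq r_j-\eps$ and $d(x,\bar u_j)\geq n-r_j$ exceed $3L$. So a path from $x$ passing within $L$ of both points is longer than $2L+(n-2L)=n$. This gives the first claim.

For the second, note that
\begin{align*}
d(x,u_i)+d(u_i,u_j)&\geq(r_i-\eps)+(r_i+r_j-3L)>r_j+4L,\\
d(x,\bar u_i)+d(\bar u_i,u_j)&\geq(n-r_i)+4L>r_j+4L .
\end{align*}
Hence an $x$--$o$ path passing within $L$ of $u_i$ or $\bar u_i$ is longer than $r_j+L$. But $d(x,o)\leq r_j+L$.
\end{proof}

Put $\gamma_z=\pi(T^1_z\cup T^2_z)$. A set $Z\subseteq Y$ is \emph{clean} if, for each $z\in Z$, no deep point of $T^1_z$ or $T^2_z$ projects into $\gamma_x$ or $\pi(P_{xy})$ with $x,y\in Z\setminus\{z\}$.

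\begin{lemma}\label{order}
A clean set $Z$ has a cyclic order such that, whenever four elements $a,b,c,e$ appear in this order, every curve in $G$ from $\gamma_a$ to $\gamma_c$ meets $\gamma_b\cup\gamma_e$.
\end{lemma}

\begin{proof}
Assume $|Z|\geq4$. For distinct $x,z\in Z$, a common point of $\gamma_x$ and $\gamma_z$ comes only from shallow points. So it comes from the common initial segment of $T^j_x$ and $T^j_z$ for some $j$. All these common segments project onto two disjoint trees $S_1,S_2$.

The rest of $\gamma_z$ is connected, avoids every other $\gamma_x$, and contains the interior of a path $C_z$ from $S_1$ to $S_2$. Contracting $S_1$ and $S_2$ turns the $C_z$ into internally disjoint paths with common ends. We take their cyclic order in the plane.

The paths $C_b,C_e$, with one path in each of $S_1$ and $S_2$, form a cycle in $\gamma_b\cup\gamma_e$. It separates the interiors of $C_a$ and $C_c$. These interiors lie in the connected sets $\gamma_a\setminus(\gamma_b\cup\gamma_e)$ and $\gamma_c\setminus(\gamma_b\cup\gamma_e)$, which the cycle therefore separates as well.
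\end{proof}

In a frame of kind II, say that $z$ is \emph{$k$-close} to $x$ if there are points $e^j\in T^j_z$ $(j=1,2)$ such that $e^j$ is within $\eps$ of $T^j_x$ and the two depths sum to at least $k-\frac12$. The next lemma is the source of the base $2$.

\begin{lemma}\label{clean}
Let $Z$ be clean. In a frame of kind I we have $|Z|<n^5$. In a frame of kind II, if $k\leq n$ is a positive integer and $|Z|\geq2^kn^5$, then some element of $Z$ is $k$-close to another.
\end{lemma}

\begin{proof}
Suppose $|Z|\geq2^kn^5$, where $k=0$ for kind I. Fix $v\in Z$ and cut the cyclic order at $v$ to order $Z\setminus\{v\}$ linearly. Note that for distinct $x,y,z\in Z$, if $q\in P_{xy}$ projects into $\gamma_z$, then $q$ or $\bar q$ is a shallow point of an active $T^j_z$.

\medskip
\emph{Avoiding $\gamma_v$.} Call a pair $x,y\in Z\setminus\{v\}$ \emph{bad} if $\pi(P_{xy})$ meets $\gamma_v$. After exchanging $x$ and $y$ if needed, $P_{xy}$ then contains a shallow point $o$ of an active $T^j_v$. By Lemma~\ref{order}, the projection of its part from $x$ to $o$ meets all $\gamma_z$ with $z<x$, or all $\gamma_z$ with $z>x$. The \emph{type} of the pair records one such side, the index $j$, and the integers $\lfloor2\delta(o)\rfloor$ and $\lfloor2d(x,o)\rfloor$. There are $O(n^2)$ types.

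Suppose that two disjoint intervals of $Z\setminus\{v\}$ contain bad pairs $(x,y)$ and $(x',y')$ of the same type, with points $o$ and $o'$. Name them so that $y$ is on the recorded side of $x'$. Then some point $q$ of $P_{x'y'}$ between $x'$ and $o'$ projects into $\gamma_y$. By Lemma~\ref{sheet} we have $q\in T^j_y$, so \eqref{voronoi} gives $d(y,q)\leq d(x',q)+\eps$. Hence $d(y,o')\leq d(x',o')+\eps$. As the types agree, $d(y,o)\leq d(x,o)+1+\eps$, contrary to \eqref{gap}.

Divide $Z\setminus\{v\}$ into nearly equal intervals, one more than the number of types. One of them, say $I$, contains no bad pair. Since $n$ is large, $|I|\geq2^k(n^2+3)$.

\medskip
\emph{The potential.} Let fan $j$ be active and let $A=\{z_1<\dots<z_m\}\subseteq I$ be nonempty. A choice of shallow points $e_z\in T^j_z$, $z\in A$, has \emph{value}
\[
\delta(e_{z_1})+\delta(e_{z_m})-\sum_{i=1}^{m-1}d(e_{z_i},e_{z_{i+1}}).
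\]
Let $\Gamma_j(A)$ be the maximum value. Then $0\leq\Gamma_j(A)\leq2L$. By the triangle inequality, restricting a choice to a nonempty subset does not decrease its value. So $\Gamma_j$ does not decrease on passing to such a subset, and an optimal choice satisfies
\begin{equation}\label{optimal}
2\delta(e_z)\geq\Gamma_j(A)\ \text{ for all }z\in A,\qquad\sum_i d(e_{z_i},e_{z_{i+1}})\leq2L .
\end{equation}

\emph{Claim. If $|A|\geq3$ and $x,y$ are the first and last elements of $A$, then $A\setminus\{x,y\}$ is a union of sets $A_j$, one for each active fan, such that $\Gamma_j(A_j)\geq\Gamma_j(A)+2-\eps$ whenever $A_j\neq\emptyset$.}

\smallskip
For $z\in A\setminus\{x,y\}$, let $o_z$ be the first point of $P_{xy}$ which projects into $\gamma_z$. As $\pi(P_{xy})$ avoids $\gamma_v$, Lemma~\ref{order} shows that these points exist and occur along $P_{xy}$ in the order of $A$, possibly with coincidences. Put $z$ in $A_j$ if $o_z$ or $\bar o_z$ is a shallow point of $T^j_z$.

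Fix $j$ with $A_j\neq\emptyset$. By Lemma~\ref{sheet}, the same alternative holds for all $z\in A_j$. If it is the second, we reverse the order, exchange $x$ and $y$, and use the points $\bar o_z$. So we may assume that the points $o_z\in T^j_z$, $z\in A_j$, occur in order along $P_{xy}$.

Let $a\leq b$ be the first and last elements of $A_j$, let $(e_z)$ be optimal for $\Gamma_j(A)$, and write $r=r_j$. By \eqref{voronoi},
\begin{equation}\label{yb}
d(y,e_b)\leq r-\delta(e_y)+d(e_b,e_y).
\end{equation}

Suppose first that $\delta(o_b)\geq\delta(e_b)$. By \eqref{gap},
\[
d(x,o_b)\leq d(y,o_b)-2\leq d(y,e_b)+\delta(o_b)-\delta(e_b)-2 .
\]
Using \eqref{voronoi} and then \eqref{yb}, the value of the choice $(o_z)_{z\in A_j}$ is
\begin{align*}
\delta(o_a)+d(x,o_a)+\delta(o_b)-d(x,o_b)&\geq r-\eps+2+\delta(e_b)-d(y,e_b)\\
&\geq2-\eps+\delta(e_b)+\delta(e_y)-d(e_b,e_y).
\end{align*}
The last three terms form the value of the restriction of $(e_z)$ to $\{b,y\}$, which is at least $\Gamma_j(A)$.

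Suppose next that $\delta(o_b)<\delta(e_b)$. By \eqref{gap} and \eqref{voronoi},
\[
d(y,e_b)+\delta(e_b)\geq d(y,o_b)+\delta(o_b)\geq d(x,o_b)+\delta(o_b)+2\geq r+2-\eps .
\]
With \eqref{yb} this gives $\delta(e_b)-\delta(e_y)+d(e_b,e_y)\geq2-\eps$. The left side is exactly the gain in value when $y$ is removed from the restriction of $(e_z)$ to $A_j\cup\{y\}$. This proves the claim.

\medskip
\emph{Conclusion.} For kind I, each use of the claim removes only two elements and raises $\Gamma_2$ by more than $1$. Hence $|I|\leq4L+2$, a contradiction.

For kind II, use the claim $k$ times, always keeping the larger part. Each time $|A|+2$ is at worst halved. We reach a set $A$ with $|A|\geq n^2+1$ and $\Gamma_1(A)+\Gamma_2(A)\geq k(2-\eps)\geq2k-1$. Take optimal choices $(e^1_z)$ and $(e^2_z)$ for $A$. By \eqref{optimal}, some consecutive $x,z\in A$ satisfy $d(e^1_x,e^1_z)+d(e^2_x,e^2_z)\leq4L/n^2\leq\eps$, and the depths of $e^1_z$ and $e^2_z$ sum to at least $k-\frac12$.
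\end{proof}

\subsection{Advancing the poles}

Clean sets are found by the usual deletion method.

\begin{lemma}\label{sample}
Let $|Y|\geq2N$. Suppose each $x\in Y$ has a set $F_x\subseteq Y$ of size at most $|Y|/(8N)$, and each unordered pair $x,y$ has a set $F_{xy}\subseteq Y$ of size at most $|Y|/(8N^2)$. Then there is $Z\subseteq Y$ with $|Z|\geq N$ in which no element $z$ lies in $F_x$ or $F_{xy}$ with $x,y\in Z\setminus\{z\}$.
\end{lemma}

\begin{proof}
Keep each element independently with probability $2N/|Y|$. The expected numbers of offending pairs and of offending triples are each at most $N/2$. Delete one element from each of them.
\end{proof}

Given a frame and a path $Q$, let $E_j(Q)$ be the set of $z\in Y$ such that a deep point of $T^j_z$ projects into $\pi(Q)$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $Q$ has length at most $2n$ and lies in the graph in which fan $j$ is taken, and $E_j(Q)\neq\emptyset$, then a large subset of $E_j(Q)$ has a pole advancing $u_j$ by $L_j$.
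\end{itemize}
Indeed, cut $Q$ and $\bar Q$ into $O(n^2)$ pieces of length at most $\eps$. Take a point of the piece which contains a deep point of $T^j_z$ for the most $z$. It is a pole of a large subset of these $z$.

\begin{lemma}\label{one}
Let $u$ be a pole of $Y$ and let $\frac12\leq\eta\leq\frac n4$. Suppose that every $z\in Y$ satisfies $d(z,u)\geq\eta$ and $d(z,u)+d(z,\bar u)\geq n-1+2\eta$. Then some $Y'\subseteq Y$ with $|Y'|\geq2^{-O(\log^2n)}|Y|$ has a pole advancing $u$ by $\eta$.
\end{lemma}

For $\eta=\frac12$ the second hypothesis always holds.

\begin{proof}
Every one-element subset has such a pole, so assume $|Y|\geq2$. If $P_{xy}$ came within $\eta$ of $u$ for some $x,y\in Y$, then
\[
d(y,u)+d(y,\bar u)\leq\eps+d(x,u)+d(u,\bar y)\leq n-2+2\eta+\eps ,
\]
which is excluded. Applied to $P_{yx}$, this also keeps $P_{xy}$ away from $\bar u$. So the union $H$ of these $\pi(P_{xy})$ avoids the projection of the closed ball of radius $\eta$ about $u$.

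Take $v\in Y$. In $\widetilde H$, the point $\bar v$ is a pole of radius at most $n-2$ of a large subset of $Y\setminus\{v\}$. We proceed in rounds. Each round starts with a set $Y_i$ and a pole $w$ of it in $\widetilde H$, of radius $\rho\leq n-2$. Put $N=n^5$. If $|Y_i|<2N$, we finish with a one-element subset of $Y_i$.

Otherwise $\rho\geq1$. We obtain a frame of kind I on $Y_i$ from $u_1=u$, $u_2=w$, $L_1=\eta$ and $L_2=\frac14\min\{\rho,n-\rho\}$. Let
\[
F_x=E_1(T^1_x)\cup E_1(T^2_x)\cup E_2(T^2_x),\qquad F_{xy}=E_1(P_{xy})\cup E_2(P_{xy}).
\]
A point of $T^1_x$ projecting into $H$ is deep, so $z\in E_2(T^1_x)$ implies $x\in E_1(T^2_z)$. Thus a set $Z$ as in Lemma~\ref{sample} would be clean, contrary to Lemma~\ref{clean}. Hence one of the sets $E_j(Q)$ displayed above is large in $Y_i$.

If $j=1$, then $(*)$ finishes the proof. If $j=2$, then $Q\subseteq\widetilde H$. In this case $(*)$ gives a large $Y_{i+1}\subseteq Y_i$ with a pole in $\widetilde H$ of radius at most $\rho-\frac15\min\{\rho,n-\rho\}$. This can happen only $O(\log n)$ times while the radius stays in $[1,n-2]$. Each round costs a factor $n^{O(1)}$, and the lemma follows.
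\end{proof}

\begin{lemma}\label{two}
Suppose $Y$ has a frame of kind II with $L=\sqrt n$. Then there are $a_1,a_2\geq0$ with $a_1+a_2\geq L/3$, and $Y'\subseteq Y$ with $|Y'|\geq2^{-a_1-a_2}n^{-O(1)}|Y|$, such that $Y'$ has poles advancing $u_1$ by $a_1$ and $u_2$ by $a_2$.
\end{lemma}

\begin{proof}
Put $k=\lfloor L/2\rfloor$ and $N=2^kn^5$. If $|Y|<2N$, take a one-element subset with $a_1=L$ and $a_2=0$. Otherwise let $F_{xy}=E_1(P_{xy})\cup E_2(P_{xy})$. Let $F_x$ consist of the four sets $E_j(T^i_x)$ and of the elements $k$-close to $x$. By Lemma~\ref{clean}, the conclusion of Lemma~\ref{sample} fails. This leaves two possibilities.

First, one of the sets $E_j(Q)$ may have size at least $|Y|/(40N^2)\geq2^{-L}n^{-O(1)}|Y|$. Then we advance $u_j$ by $L$ using $(*)$, and keep the other pole.

Second, at least $|Y|/(40N)$ elements $z$ may be $k$-close to one $x$. For a large subset of them and for $j=1,2$, the depths of the points $e^j$ lie in one interval $[a_j,a_j+\eps]$, and the nearby points of $T^j_x$ lie in one piece of length at most $\eps$. Take a point $u'_j$ in that piece, and pass to a large subset of which $u'_1$ and $u'_2$ are poles. Then $u'_j$ advances $u_j$ by $a_j$, and $a_1+a_2\geq k-1\geq L/3$.
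\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{upper}}]
Put $L=\sqrt n$. Choose $u\in X$ and a large set $Y\subseteq X$ with pole $u$. We shrink $Y$ in four stages.

\emph{Stage 1.} Suppose that the radius is at least $2L$ and that more than half of the $z\in Y$ satisfy $d(z,u)+d(z,\bar u)>n+2L$. Apply Lemma~\ref{one} with $\eta=L$ to these $z$, and repeat. This stops after $O(L)$ steps. If the radius is then below $2L$, go to Stage 4. Otherwise, after passing to a large subset, $u_1=u$ and $u_2=\bar u$ are poles of $Y$ and
\[
d(z,u_1)+d(z,u_2)\leq n+2L\leq d(u_1,u_2)+2L\qquad\text{for all }z\in Y .
\]
By \eqref{advance} and the triangle inequality, advancing one pole raises the quantity $d(z,u_1)+d(z,u_2)-d(u_1,u_2)$ by at most $4\eps$. The next two stages make $O(L)$ advances, so $r_1+r_2\leq d(u_1,u_2)+3L$ throughout them.

\emph{Stage 2.} While $r_1,r_2\geq4L$ and $r_1+r_2>n-4L$, apply Lemma~\ref{one} to $u_1$ with $\eta=\frac12$. This takes $O(L)$ steps.

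\emph{Stage 3.} While $r_1,r_2\geq4L$, the poles give a frame of kind II, and we apply Lemma~\ref{two}. Each step lowers $r_1+r_2$ by at least $a_1+a_2-4\eps$. So there are $O(L)$ steps, and together they cost a factor of at most $2^nn^{O(L)}$.

\emph{Stage 4.} Some pole now has radius below $4L$. After $O(L)$ applications of Lemma~\ref{one} with $\eta=\frac12$, the radius is below $1$, and so $|Y|=1$.

Multiplying the losses gives $|X|\leq2^{n+O(L\log^2n)}$. This proves the proposition and completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Bounds of linear order}

Let $H^{1/M}$ be obtained from $H$ by replacing each edge with a path of length $M$. Target graphs in this section may have parallel edges. We show that a small loss of odd-girth lets us map any planar graph to a long subdivision.

\begin{theorem}\label{subdivision}
Let $M\leq g/10^4$ be an odd positive integer. Every planar graph of odd-girth at least $g$ has a homomorphism to a planar graph of the form $H^{1/M}$ whose odd-girth is at least $g-66\sqrt{gM}$.
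\end{theorem}

Edges are now segments of length $1$. The \emph{parity} of a closed curve is that of any closed walk homotopic to it. A \emph{$\lambda$-map} is a $\lambda$-Lipschitz map between graphs which preserves the parity of closed curves. It need not send vertices to vertices.

\begin{lemma}\label{round}
If $B$ has no isolated vertex and there is a $\lambda$-map $\phi:G\to B$ with $\lambda<1$, then $G$ has a homomorphism to $B$.
\end{lemma}

\begin{proof}
As $\phi$ preserves parity, it lifts to a map $\widetilde\phi:\widetilde G\to\widetilde B$ commuting with the involutions. For each vertex $v$ choose an edge $e_v$ of $\widetilde B$ containing $\widetilde\phi(v^+)$, and let $\psi(v)^+$ be its end of sign $+$. If $vw\in E(G)$, then $e_v$ and $\overline{e_w}$ are at distance less than $1$, so they share a vertex. This vertex is $\psi(v)^+$ or $\psi(w)^-$. In either case one of the two edges joins $\psi(v)^+$ to $\psi(w)^-$. Thus $\psi$ is a homomorphism.
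\end{proof}

We first treat graphs of large girth. The spanning tree below is built as in the thin-tree argument of Oveis Gharan and Saberi \cite{OS11}. The removal of the additive error is a form of a standard fact about Lipschitz maps between graphs (compare \cite{FM11}).

\begin{lemma}\label{girth}
Let $m\geq1$, let $s\geq100$ be an integer, and put
\[
\lambda=\frac1m+\frac{60}s,\qquad\rho=\lceil2\lambda s\rceil+1,\qquad\kappa=\frac gm-2\rho .
\]
Assume $\kappa>1$. Let $G$ be a connected planar graph of girth at least $s$ and odd-girth at least $g$, and let $z\in V(G)$. Then $G$ has a $\lambda$-map to a connected planar graph of odd-girth at least $\kappa$ which sends all points within $2s$ of $z$ to one vertex.
\end{lemma}

\begin{proof}
\emph{A spanning tree.} While the graph has a cycle, consider its $2$-core. By Euler's formula the core has a cycle made of at most five \emph{threads}, that is, paths (possibly closed) whose inner vertices have degree $2$ in the core. One of these has length at least $s/5$. Delete a middle edge of it; its other edges become bridges. We end with a spanning tree $T$ and a set $F$ of deleted edges.

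In a non-backtracking walk, two consecutive traversals of edges of $F$ are separated by at least $s/10-1$ edges of $T$. Indeed, just before the first of the two edges was deleted, both lay in the core. So the walk between them lay in the core and followed half of the chosen thread.

\emph{New lengths.} Root $T$, and give an edge of $T$ between depths $i$ and $i+1$ the weight $\lfloor(i+1)/m\rfloor-\lfloor i/m\rfloor\in\{0,1\}$. A path of length $\ell$ in $T$ has weight within $2$ of $\ell/m$. Give each edge of $F$ weight $3$ or $4$, so that the weight of its fundamental cycle has the parity of its length. Contract the edges of weight $0$, and subdivide those of $F$ according to their weights. This gives a planar graph $H$ and a parity-preserving map $\phi:G\to H$.

A cycle of length $\ell$ with $j$ edges in $F$ has weight at least $(\ell-j)/m-2j+3j\geq\ell/m$. So $H$ has odd-girth at least $g/m$. A non-backtracking walk of length $\ell$ traverses $F$ at most $10\ell/s+1$ times, so its weight is at most $\lambda\ell+8$. Hence a lift $\widehat\phi:\widehat G\to\widehat H$ to the universal covering trees satisfies $d(\widehat\phi a,\widehat\phi b)\leq\lambda d(a,b)+8$ for all vertices $a,b$.

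\emph{Removing the additive error.} For $x\in\widehat G$ and $q\in\widehat H$ put
\[
\Phi_x(q)=\sup_{a\in V(\widehat G)}\big(d(q,\widehat\phi a)-\lambda d(x,a)\big).
\]
This function of $q$ is finite, continuous and proper, so it has a minimizer $\psi x$. We claim that
\[
\Phi_x(q)\geq\Phi_x(\psi x)+d(q,\psi x)\qquad\text{for all }q .
\]
For $q\neq\psi x$, take $q'$ on the segment $[\psi x,q]$ at a small distance $\sigma$ from $\psi x$. Some term of the supremum exceeds $\Phi_x(\psi x)-\sigma$ at $q'$. Along the segment this term has slope $-1$ and then slope $+1$, and it cannot have slope $-1$ on all of $[\psi x,q']$. So it increases on $[q',q]$, and the claim follows as $\sigma\to0$.

In particular the minimizer is unique. Since $|\Phi_x-\Phi_y|\leq\lambda d(x,y)$,
\[
2d(\psi x,\psi y)\leq\Phi_x(\psi y)-\Phi_x(\psi x)+\Phi_y(\psi x)-\Phi_y(\psi y)\leq2\lambda d(x,y).
\]
By uniqueness, $\psi$ intertwines the deck transformations in the same way as $\widehat\phi$. It therefore descends to a map $G\to H$ homotopic to $\phi$, which is a $\lambda$-map.

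\emph{Contracting a ball.} The points within $2s$ of $z$ are mapped to within $\rho$ of some vertex $c$ of $H$. Contract the subgraph induced by the vertices within $\rho$ of $c$. It is bipartite, since $2\rho+1<g/m$, and edges leave it only from vertices at distance exactly $\rho$. So the contraction preserves parity. It lowers the odd-girth by at most $2\rho$.
\end{proof}

To deal with short even cycles we use the folding lemma of Klostermeyer and Zhang \cite{KZ00}. It states that if a plane graph has odd-girth $g'$ and a facial cycle of length other than $g'$, then the two neighbors on this cycle of one of its vertices can be identified without lowering the odd-girth. For bipartite graphs any such identification will do.

\begin{proof}[\textbf{Proof of Theorem~\ref{subdivision}}]
Put $\alpha=\sqrt{M/g}\leq1/100$, $s=\lceil\alpha g\rceil$ and $m=M/(1-61\alpha)$. Define $\lambda,\rho,\kappa$ as in Lemma~\ref{girth}. Then $100\leq s<g$ and $M\lambda\leq1-\alpha$, and
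\[
M\kappa\geq(1-61\alpha)g-4s-4M\geq(1-66\alpha)g .
\]
Call a cycle \emph{short} if its length is less than $s$. Short cycles are even. By Lemma~\ref{round}, applied with $B=H^{1/M}$, it suffices to prove the following.

\smallskip
\emph{Every connected plane graph $G$ of odd-girth at least $g$ has a $\lambda$-map to a connected planar graph $H$ of odd-girth at least $\kappa$ under which all short cycles become null-homotopic.}

\smallskip
Note that all closed walks of length less than $s$ then become null-homotopic. We use induction on the number of edges. If there is no short cycle, apply Lemma~\ref{girth}. If a short cycle bounds a face, fold it, merge parallel edges, and compose with the map given by induction.

Otherwise choose a short cycle $Z$ whose closed interior $G_1$ is minimal. Then $Z$ is the only short cycle of $G_1$, and in particular it is isometric in $G_1$. Let $G_0$ be the closed exterior of $Z$, and let $\phi_0:G_0\to H_0$ be given by induction. Apply Lemma~\ref{girth} to $G_1$ minus one edge of $Z$, with $z\in Z$, and extend the map as a constant over that edge. We get a $\lambda$-map $\phi_1:G_1\to H_1$ sending all points within $s$ of $Z$ to one vertex $c_1$.

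The restriction of $\phi_0$ to $Z$ lifts to a map $\theta$ into the universal covering tree $\widehat H_0$. Its image lies within $\lambda s/2+1\leq\lambda s$ of some vertex $\widehat c$. Let $W$ be the subgraph of $G_1$ induced by the vertices at distance at least $s$ from $Z$, and put $\theta=\widehat c$ on $W$. Then $\theta$ is $\lambda$-Lipschitz for the metric of $G_1$. By the Helly property of balls in a tree, it extends with the same constant to the other vertices of $G_1$, one at a time, and then along the edges.

Form $H$ from $H_0$ and $H_1$ by identifying the projection of $\widehat c$ with $c_1$. This graph is planar and has odd-girth at least $\kappa$. Define $\phi$ to be $\phi_0$ on $G_0$, $\phi_1$ on $W$, and the projection of $\theta$ on the rest of $G_1$. The pieces agree where they meet, so $\phi$ is $\lambda$-Lipschitz.

On $G_1$, the map $\phi$ factors through $H_1$ with the tree $\widehat H_0$ attached, and contracting this tree gives $\phi_1$. So the cycles of $G_1$ keep their parity, as do those of $G_0$. Together they generate the cycle space of $G$. Thus $\phi$ is a $\lambda$-map.

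Finally, a short cycle not contained in $G_0$ meets $Z$, and so avoids $W$. Each of its segments inside $Z$ can be replaced by an arc of $Z$ which is no longer. This keeps the homotopy class of the image, because $\theta$ takes values in a tree. The result is a closed walk of $G_0$ of length less than $s$, whose image is null-homotopic.
\end{proof}

\begin{corollary}\label{linear}
Let $g,h$ be odd with $3\leq h\leq g\leq2h$, and let $t$ and $D$ correspond to $p=h-2$. Then
\[
\max\big\{2^{D-1},\;t\,2^{\lfloor D/2\rfloor-2}\big\}\leq f(g,h)\leq2^{O(D^2)}h .
\]
In particular, on any family of such pairs, $f(g,h)/h$ is bounded if and only if $D$ is bounded.
\end{corollary}

\begin{proof}
Put $\beta=1/(100(D+1))$. If $\beta^2g<1$, then $h=O(D^2)$, and $PC_{h-1}$ gives the upper bound. Otherwise let $M$ be the largest odd integer not exceeding $\beta^2g$. Now $t\geq2$, so
\[
g-h=2t-2\geq t>\frac g{D+1}\geq66\sqrt{gM}.
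\]
Let $k$ be the least odd integer with $kM\geq h$. Then $k=O(D^2)$ and $kM\leq3h$. By Theorems~\ref{subdivision} and~\ref{JMS}, the graph $PC_{k-1}^{1/M}$ bounds the planar graphs of odd-girth at least $g$. It has odd-girth $kM$ and at most $kM2^{k-1}$ vertices.

The first lower bound follows from \eqref{fomega} and Theorem~\ref{main}. The second is trivial if $D\leq3$. For $D\geq4$, use the construction of Section~\ref{construction} with $2t$ in place of $t$, and map it to a bound $B$. In $\widetilde B$ we get $2^{\lfloor D/2\rfloor-1}$ vertices of one component, any two of which satisfy $d(x,\bar y)\leq g-4t$. Hence $d(x,y)\geq h-g+4t=2t+2$. The balls of radius $t$ about these vertices are disjoint and have at least $t$ vertices each, while $\widetilde B$ has $2|V(B)|$ vertices.

The last assertion follows because $t>h/(D+1)$.
\end{proof}

Theorem~\ref{JMS} is needed only for the explicit factor $2^{O(D^2)}$. With the bounds of \cite{NO08} in place of projective cubes, the same proof gives a factor depending only on $D$.

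\section{Optimal exponent for planar signed bipartite graphs}

Let $2\leq p<g$ now be even, with $t$ and $D$ as before. Following \cite{NSS}, two vertices in the same part of a signed bipartite graph are adjacent in $[G,\Sigma]^p$ if they are joined by two paths of length at most $p$ whose numbers of negative edges have different parities.

\begin{theorem}
The largest clique number of $[G,\Sigma]^p$, over planar signed bipartite graphs of unbalanced-girth at least $g$, lies between $2^{D-3}$ and $2^{D+O(\sqrt D\log^2D)}$.
\end{theorem}

\begin{proof}
Lifting each vertex of a clique arbitrarily gives a set as in Proposition~\ref{upper}. This proves the upper bound.

For the lower bound assume $D\geq3$. Take the graph $G_\ell$ of Section~\ref{construction} with $\ell=p$, and make one edge of each cross path negative. Under the map to $PC_{g-1}$, a cycle lifts to a walk in the hypercube. This walk is closed if the cycle has an even number of negative edges, and it joins complementary sets otherwise. So the graph is bipartite and has unbalanced-girth at least $g$.

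As $\lfloor p/t\rfloor=D-2$, there are $2^{D-3}$ marks whose level is a multiple of $2t$, and they lie in one part. Two of them, of levels $c$ and $c'$, are joined as before by a walk of length at most $p$ with one negative edge. They are also joined, through $u$ or $w$, by a walk with no negative edge and of length $\min\{c+c',2p-c-c'\}\leq p$. Since $p<g$, the two marks lie on distinct vertices, and both walks reduce to paths of the same sign.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} determines $\log_2\omega(g,p)$ asymptotically, but it does not give the exact value. We expect the construction to be optimal.

\begin{conjecture}
For all odd $p<g$ we have $\omega(g,p)=2^{D-1}$.
\end{conjecture}

This holds for $p=g-2$ by Theorem~\ref{JMS}. It holds for $D=2$, since then $3p<g$ and $G^{(p)}$ has no triangle. It also holds for $D=3$, where $2p<g$. Indeed, in any drawing of $K_5$ two independent edges meet. So a clique of order five would contain distinct $a,b,c,e$ such that $P_{ab}$ meets $P_{ce}$. With edges of unit length, this gives $d(a,c)+d(b,e)\leq2p$, and hence an odd closed walk of length at most $2p$.

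For homomorphism bounds, a gap between $D$ and $D^2$ remains in the exponent.

\begin{problem}
Is $f(g,h)\leq2^{O(D)}h$?
\end{problem}

A positive answer would follow if the loss $66\sqrt{gM}$ in Theorem~\ref{subdivision} could be reduced to $O(M)$.

\end{document}
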